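\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\dd{\mathrm{d}}
\def\supp{\mathrm{supp}}
\def\wt{\mathrm{wt}}
\def\tr{\mathrm{tr}}
\def\EL{\mathrm{E}}
\def\Lie{\mathcal{L}}
\def\p{\partial}
\def\eps{\varepsilon}

\begin{document}

\title[Lagrangians for conserved curvature tensors]
{Lagrangians for conserved curvature tensors
via spacelike and timelike compact supports}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the converse of Noether's second theorem for metrics, known as Takens' problem:
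does an identically divergence-free symmetric tensor built from the metric come from an action?
We prove that it does, at every differential order, if the tensor is given by a formula
which is divergence-free in all dimensions. In fact, conservation in one additional dimension
is necessary and sufficient, and the Lagrangian is twice the coefficient of the free metric in the formula.
The proof pairs a spacelike compact perturbation with a timelike compact vector field on a cylinder.
In a fixed dimension $n$ we show that the Helmholtz conditions hold at every metric with a Killing field.
They hold at all metrics if no term of the tensor contains more than $n+1$ covariant derivatives,
and also if the tensor is quasi-linear of order four. The last two bounds are optimal for $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}
The Euler--Lagrange tensor of a generally covariant action for a metric is symmetric
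and its divergence vanishes identically. Whether all tensors with these properties arise in this way
is an old question. Cartan, Vermeil and Weyl answered it for quasi-linear tensors of order two,
and Lovelock \cite{Lov71} for all tensors of order two. Takens \cite{Tak77} formulated it as an instance
of a general converse to Noether's theorems. After partial results by Horndeski \cite{Hor75},
the third order case was settled by Anderson and Pohjanpelto \cite{AP12}.
Deser and Pang \cite{DP18} reached order six in dimension two and surveyed the general problem, which they left open.
Deser \cite{Des22} later argued for an affirmative answer in full generality, by what he calls a physicist's proof.

The question matters for modified gravity. A tensor added to Einstein's equations
has to be conserved in order to be coupled to ordinary matter, and one would like to know
whether this already excludes theories without an action. The terms considered in practice
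have arbitrarily high order. They are usually written as contractions of the curvature and of its derivatives,
and their conservation follows from the Bianchi and Ricci identities, which are the same in every dimension.
To our knowledge, no proof covering this class of tensors has been published.

In this paper we give such a proof, and we also go beyond order three in each fixed dimension $n$.
Our results are the following.
\begin{description}
\item[One additional dimension] A conserved tensor in dimension $n+1$ induces one in dimension $n$,
and the latter always has a covariant Lagrangian (Theorem~\ref{thmReduction}).
Hence a curvature formula which is conserved in all dimensions comes from an action.
Conversely, all actions given by curvature formulas lead to such tensors (Theorem~\ref{thmFormulas}).
\item[Metrics with a symmetry] Every conserved tensor fulfils the Helmholtz conditions
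at every metric which has a non-zero Killing field (Theorem~\ref{thmKilling}).
\item[Few derivatives of the curvature] A conserved tensor is variational if each of its terms
contains at most $n+1$ covariant derivatives, whatever its dependence on the undifferentiated curvature.
A polynomial one is also variational if each of its terms contains fewer than $3n+4$ derivatives of the metric
(Theorem~\ref{thmWeight}).
\item[Order four] Every quasi-linear conserved tensor of order four is variational (Theorem~\ref{thmQuasiLinear}).
This contains the third order theorem of \cite{AP12}.
\end{description}

Our argument resembles a construction of Benini \cite{Ben14}, who used it to describe the observables of Maxwell fields.
On a cylinder $\bbR\times\Sigma$, he pairs forms with spacelike compact support against forms with timelike compact support.
Integration in time, as in \cite{BT82}, respects the first kind of support, and with a bump function of time
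one reduces the pairing to the ordinary one on $\Sigma$.
A similar pairing appears in the linearized conservation law. A perturbation of the metric on $\Sigma$
is integrated in time and then tested against a timelike compact reparametrization of time.
The resulting identity is the variational principle. For Lagrangian theories it reflects the familiar fact
that the energy density of a static configuration is, up to sign, its Lagrangian.

In fixed dimension the same time integration is used at the level of symbols.
Here we borrow two standard devices of the formal calculus of variations.
The first is the description of multilinear differential expressions by polynomials in covectors,
see \cite{Olv93} and, for Takens' problem with polynomial equations, \cite{AP95}.
The second is the principle that a divergence identity forces polynomial dependence on the highest derivatives \cite{AD80,AP12}.

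Some hypothesis is needed in fixed dimension. Example~\ref{exaSharp}, which we include only for this purpose,
shows that for $n\geq4$ neither the bound $n+1$ nor the order four can be raised.
We do not claim that the bound $3n+4$ is optimal, and we do not decide
whether quasi-linearity can be dropped from Theorem~\ref{thmQuasiLinear}.

Section~\ref{secNatural} recalls natural tensors and the Helmholtz operator.
Section~\ref{secSupports} introduces the two kinds of support and treats metrics with a Killing field.
Lagrangians are constructed from one additional dimension in Section~\ref{secReduction}.
Section~\ref{secWeight} contains the derivative count in fixed dimension,
which is applied to tensors of order four in Section~\ref{secOrderFour}.

\section{Natural tensors and the Helmholtz operator}\label{secNatural}
This section fixes the notation and records two consequences of the conservation law.
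General references are \cite{Olv93,AP12}.

Manifolds are smooth and oriented, of dimension $n\geq2$, and metrics have a fixed but arbitrary signature.
In a chart we write $y_I=\p_Ig$ for the derivatives of the metric, $I$ being an unordered multi-index,
and $y_k$ for the collection of all $y_I$ with $|I|=k$. Total derivatives are denoted by $D_a$.

\begin{definition}
A {\em natural tensor} of order $r$ is a smooth function $T^{ab}=T^{ba}$ of $(y_0,\dots,y_r)$
which transforms as a tensor density of weight one under orientation preserving changes of coordinates.
It is {\em conserved} if
\begin{equation}\label{eqConserved}
D_bT^{ab}+\Gamma^a_{bc}T^{bc}=0
\end{equation}
identically. A {\em natural Lagrangian} is a smooth function of $(y_0,\dots,y_r)$, for some $r$,
which transforms as a scalar density.
\end{definition}

A symmetric density $S^{ab}$ and a symmetric tensor $h_{ab}$ are paired by
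\begin{equation*}
\la S,h\ra=\int S^{ab}h_{ab}\,\dd^nx\,,
\end{equation*}
whenever their supports meet in a compact set. This pairing is non-degenerate.
After an integration by parts, \eqref{eqConserved} becomes
\begin{equation}\label{eqGaugeInv}
\la T[g],\Lie_Xg\ra=0
\end{equation}
for all metrics $g$ and all compactly supported vector fields $X$.
Thus $T[g]$ is a gauge invariant linear functional of the perturbations of $g$.

A prime denotes linearization, so that $T_g'h=\frac{\dd}{\dd s}T[g+sh]|_{s=0}$.
The Euler--Lagrange tensor of a Lagrangian $L$ is characterized by $\la\EL(L),h\ra=\int L'_gh\,\dd^nx$
for compactly supported $h$. If $L$ is natural, then $\EL(L)$ is natural and conserved by Noether's second theorem.

\begin{definition}
The {\em Helmholtz operator} of $T$ is $H_g=T_g'-(T_g')^\ast$, where the star denotes the formal adjoint.
We call $T$ {\em variational} if $H_g=0$ for all $g$.
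\end{definition}

This is equivalent to $T$ being locally the Euler--Lagrange tensor of some Lagrangian.
The following result of Anderson \cite{And84}, quoted here from \cite{AP12}, turns such a local statement into a covariant one.
It applies to all variational tensors found below, but none of our proofs depends on it.

\begin{theorem}
A variational natural tensor is of the form $\EL(L)$ for a natural Lagrangian $L$ if $n\not\equiv3\pmod4$.
If $n\equiv3\pmod4$, it is the sum of such a tensor and of a generalized Cotton tensor,
which is the variation of a Chern--Simons Lagrangian.
\end{theorem}

The second identity in the next lemma is well known, see \cite{Tak77,AP12,DP18}.

\begin{lemma}\label{lemBasic}
Let $T$ be a conserved natural tensor. If the supports of the vector field $X$
and of the symmetric tensor $k$ meet in a compact set, then
\begin{equation}\label{eqLinearized}
\la T'_gk,\Lie_Xg\ra+\la T[g],\Lie_Xk\ra=0\,.
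\end{equation}
Moreover, for every vector field $X$,
\begin{equation}\label{eqHorizontal}
H_g(\Lie_Xg)=0\,.
\end{equation}
\end{lemma}

\begin{proof}
For compactly supported $X$, \eqref{eqLinearized} is the derivative of \eqref{eqGaugeInv} in the direction $k$.
In general, both integrands are supported in $\supp(X)\cap\supp(k)$,
so we may multiply $X$ by a cutoff which equals $1$ near this set.

Now take any $X$ and a compactly supported $k$. Naturality gives $T'_g(\Lie_Xg)=\Lie_XT[g]$. Hence
\begin{equation*}
\la(T'_g)^\ast\Lie_Xg,k\ra=-\la T[g],\Lie_Xk\ra=\la\Lie_XT[g],k\ra=\la T'_g\Lie_Xg,k\ra\,,
\end{equation*}
and \eqref{eqHorizontal} follows from non-degeneracy of the pairing.
\end{proof}

\section{Time integration and Killing fields}\label{secSupports}
We now introduce the supports and the integration operator of \cite{Ben14}, in the form which we need.
No causal structure is involved, only the product structure of a cylinder.

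Let $\Sigma$ be a manifold and let $t$ be the first coordinate on $\bbR\times\Sigma$.
A closed subset of $\bbR\times\Sigma$ will be called
\begin{enumerate}
\item[{\bf sc:}] {\em spacelike compact}, if it lies in $\bbR\times K$ for a compact $K\subseteq\Sigma$;
\item[{\bf tc:}] {\em timelike compact}, if it lies in $[t_0,t_1]\times\Sigma$ for some $t_0,t_1\in\bbR$.
\end{enumerate}
A set of the first kind meets a set of the second kind in a compact set.
For a tensor field $k$ on $\bbR\times\Sigma$ we define, componentwise in product charts,
\begin{equation}\label{eqP}
(Pk)(t,x)=\int_0^tk(s,x)\,\dd s\,.
\end{equation}
The operator $P$ preserves spacelike compact supports, and $\Lie_{\p_t}Pk=k$.
The last identity already has a consequence for Takens' problem.

\begin{theorem}\label{thmKilling}
Let $T$ be a conserved natural tensor of any order. If a metric $g$ on a connected manifold
has a Killing field which does not vanish identically, then $H_g=0$.
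\end{theorem}

\begin{proof}
Let $X$ be the Killing field and let $k$ be a symmetric tensor. Near any point, and for small $s$,
we can apply \eqref{eqHorizontal} to $g+sk$. Since $\Lie_Xg=0$, this gives $s\,H_{g+sk}(\Lie_Xk)=0$.
Dividing by $s$ and letting $s\to0$, we find $H_g(\Lie_Xk)=0$.

Near a point where $X\neq0$, choose a product chart with $X=\p_t$. There each $h$ equals $\Lie_XPh$,
so $H_gh=0$. The zeros of $X$ are nowhere dense, and the claim follows by continuity.
\end{proof}

\begin{remark}
In particular, the linearization of any conserved tensor is formally self-adjoint
at stationary, axisymmetric and spatially homogeneous metrics.
The absence of an action cannot be detected by testing the Helmholtz conditions on such backgrounds,
even with perturbations that break the symmetry.
\end{remark}

\section{Lagrangians from one additional dimension}\label{secReduction}
The goal of this section is to solve Takens' problem for tensors whose conservation does not depend on the dimension.
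We proceed in two steps:
\begin{enumerate}
\item[1.] For an arbitrary conserved tensor in dimension $n+1$,
we construct a Lagrangian for its restriction to product metrics;
\item[2.] We compute this restriction, and the Lagrangian, for a tensor given by a curvature formula.
\end{enumerate}

Fix $\eps\in\{1,-1\}$. A metric $g$ on an $n$-dimensional manifold $\Sigma$
determines the metric $\hat g=\eps\,\dd t^2+g$ on $\bbR\times\Sigma$.
Let $\hat T$ be a natural tensor in dimension $n+1$, for the signature of $\hat g$.
With $a,b$ referring to coordinates on $\Sigma$, we put
\begin{equation}\label{eqReduction}
T^{ab}[g]=\hat T^{ab}[\hat g]\,,\qquad L[g]=2\eps\,\hat T^{tt}[\hat g]\,.
\end{equation}
These functions do not depend on $t$. Changes of coordinates on $\Sigma$ extend to the cylinder,
hence $T$ is a natural tensor and $L$ is a natural Lagrangian in dimension $n$.

\begin{theorem}\label{thmReduction}
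If $\hat T$ is conserved, then $T=\EL(L)$.
\end{theorem}

\begin{proof}
Let $h$ be a compactly supported symmetric tensor on $\Sigma$, and use the same letter for its pullback to the cylinder.
Choose $\chi\in C^\infty_{\mathrm c}(\bbR)$ with $\int\chi\,\dd t=1$, and set
\begin{equation*}
k=Ph=t\,h\,,\qquad X=\chi(t)\,\p_t\,.
\end{equation*}
The support of $k$ is spacelike compact and that of $X$ is timelike compact,
so \eqref{eqLinearized} holds for $\hat T$ at $\hat g$. We have
\begin{equation*}
\Lie_X\hat g=2\eps\,\dot\chi\,\dd t^2\,,\qquad\Lie_Xk=\chi\,h\,,
\end{equation*}
the second identity because $h$ has no $\dd t$ component. Therefore \eqref{eqLinearized} reads
\begin{equation}\label{eqPairing}
2\eps\int_{\bbR\times\Sigma}\dot\chi\,\big(\hat T'_{\hat g}(t\,h)\big)^{tt}\,\dd t\,\dd^nx+\la T[g],h\ra=0\,,
\end{equation}
where the last pairing is taken on $\Sigma$.

The coefficients of the differential operator $\hat T'_{\hat g}$ do not depend on $t$. Thus
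\begin{equation*}
2\eps\,\big(\hat T'_{\hat g}(t\,h)\big)^{tt}=2\eps\,t\,\big(\hat T'_{\hat g}h\big)^{tt}+B=t\,L'_gh+B\,,
\end{equation*}
where $B$ is independent of $t$ and supported in $\bbR\times\supp(h)$.
Since $\int\dot\chi\,\dd t=0$ and $\int t\dot\chi\,\dd t=-1$, \eqref{eqPairing} becomes
$\la T[g],h\ra=\int_\Sigma L'_gh\,\dd^nx$, which is the claim.
\end{proof}

For the second step we must say what it means for the same expression to be used in different dimensions.

\begin{definition}
A {\em contraction} is a tensor product of factors $\nabla^kR$, $k\geq0$, where $R$ is the Riemann tensor,
in which some pairs of indices are contracted with the metric.
A {\em scalar formula} is a smooth function of finitely many contractions without free indices.
A {\em tensor formula} is a finite sum
\begin{equation}\label{eqFormula}
\sqrt{|\det g|}\,\Big(F\,g^{ab}+\sum_\alpha F_\alpha\,C_\alpha^{(ab)}\Big)\,,
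\end{equation}
where $F$ and $F_\alpha$ are scalar formulas and each $C_\alpha$ is a contraction with two free indices.
\end{definition}

A tensor formula defines a natural tensor in every dimension and signature.
In a given dimension, different formulas may define the same tensor.
By Weyl's invariant theory, every tensor which is polynomial in the curvature and its covariant derivatives,
and which does not depend on the orientation, is given by a formula.

\begin{theorem}\label{thmFormulas}
For a natural tensor $T$ in dimension $n$ the following are equivalent:
\begin{enumerate}
\item[a.] $T=\EL\big(\sqrt{|\det g|}\,F_0\big)$ for a scalar formula $F_0$;
\item[b.] $T$ is given by a tensor formula which is conserved in every dimension and signature;
\item[c.] $T$ is given by a tensor formula which is conserved in dimension $n+1$,
for the signature of $\eps\,\dd t^2+g$ with one of the two signs $\eps$.
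\end{enumerate}
If the formula in c.\ is \eqref{eqFormula}, then a.\ holds with $F_0=2F$.
\end{theorem}

\begin{proof}
Assume a. The Euler--Lagrange tensor is computed from the variations of the volume element,
of the connection and of the curvature, using the chain rule and integration by parts.
None of these rules involves the dimension or the signature. The outcome is therefore a single tensor formula,
which represents $\EL\big(\sqrt{|\det g|}\,F_0\big)$ in all cases and is conserved by Noether's second theorem.
This proves b., and b.\ trivially implies c.

Assume c., and let $\hat T$ be the tensor defined by \eqref{eqFormula} in dimension $n+1$.
For $\hat g=\eps\,\dd t^2+g$, each tensor $\nabla^kR$ is the pullback of the corresponding tensor of $g$.
Hence scalar formulas have the same values for $\hat g$ and for $g$, and the same holds for the $C_\alpha$,
which have no components along $t$. It follows that
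\begin{equation*}
\hat T^{ab}[\hat g]=T^{ab}[g]\,,\qquad\hat T^{tt}[\hat g]=\eps\sqrt{|\det g|}\,F[g]\,.
\end{equation*}
Theorem~\ref{thmReduction} now gives a., with $F_0=2F$.
\end{proof}

\begin{example}
We illustrate the rule $F_0=2F$, omitting the volume factor and denoting the scalar curvature by $S$.
\begin{description}
\item[Einstein's tensor] For $R^{ab}-\frac12Sg^{ab}$ one obtains $F_0=-S$.
\item[$\boldsymbol{f(S)}$ gravity] For $\big(\frac12f-\Box f'\big)g^{ab}-f'R^{ab}+\nabla^a\nabla^bf'$
one obtains $F_0=f-2\Box f'$, which is $f$ up to a divergence.
\item[No free metric] A formula with $F=0$ which is conserved in dimension $n+1$
vanishes identically in dimension $n$.
\end{description}
\end{example}

\begin{remark}
The proof of Theorem~\ref{thmReduction} also applies when the metric is accompanied by covariant tensor fields $\phi$,
with natural field equations $\hat E$. Conservation then means $\la\hat T,\Lie_Xg\ra+\la\hat E,\Lie_X\phi\ra=0$
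for all fields and all compactly supported $X$.
If $\phi$ and its perturbation $\psi$ are pulled back from $\Sigma$, and $X=\chi\,\p_t$,
then $\Lie_X\phi=0$ and $\Lie_X(t\psi)=\chi\psi$. The same computation shows that
$L=2\eps\,\hat T^{tt}$ is a Lagrangian for the whole reduced system $(T,E)$.
\end{remark}

\section{Counting derivatives in a fixed dimension}\label{secWeight}
From now on the dimension $n$ is fixed and no extension to dimension $n+1$ is assumed.
Our strategy is to isolate the leading part of the Helmholtz operator and to test it on superpositions of plane waves.
Fewer than $n$ plane waves have a common translation symmetry, so the argument of Theorem~\ref{thmKilling}
forces the leading part to have degree at least $n$. Gauge invariance then accounts for two further derivatives.

We work in a chart, with $V=\bbR^n$. For $p,z\in V^\ast$ we write $p\odot z=p\otimes z+z\otimes p$.
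Two algebraic facts will be used repeatedly.

\begin{lemma}\label{lemAlgebra}
The following statements hold:
\begin{enumerate}
\item[a.] Let $f(p,u)$ be linear in $u\in S^2V^\ast$ and a homogeneous polynomial of degree $d$ in $p\in V^\ast$,
with $f(p,p\odot z)=0$ for all $p,z$. If $d<2$, then $f=0$. If $d=2$, then $f(p,e\otimes e)=f(e,p\otimes p)$;
\item[b.] Let $p_1,\dots,p_k$ span $V^\ast$ and let $B_1,\dots,B_k$ be symmetric bilinear forms on $V^\ast$
with $B_i(p_j,\cdot)+B_j(p_i,\cdot)=0$ for all $i,j$. Then all $B_i$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $SL_2$ acts on the polynomials in a pair of covectors $(p,e)$, and this representation
is a sum of finite-dimensional ones. The polynomial $f(p,e\otimes e)$ is invariant under $e\mapsto e+sp$.
So it is either zero or a highest weight vector of weight $d-2$. Negative highest weights do not occur.
A highest weight vector of weight zero is invariant, in particular under $(p,e)\mapsto(e,-p)$. This proves a.

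As for b., $B_i(p_j,p_l)$ is antisymmetric in $(i,j)$ and symmetric in $(j,l)$, hence it vanishes.
\end{proof}

\begin{definition}
The variable $y_I$ has {\em weight} $\max(|I|-2,0)$. A function of the jets has {\em finite weight}
if it is a polynomial in $y_3,y_4,\dots$ whose coefficients are smooth functions of $y_0,y_1,y_2$.
Its weight $\wt$ is the largest weight of a monomial occurring in it.
\end{definition}

For instance, a sum of terms $f(g,R)\cdot\nabla^{k_1}R\cdots\nabla^{k_m}R$,
with arbitrary smooth tensor-valued coefficients $f$, has weight at most the largest value of $k_1+\dots+k_m$.

The total derivative $D_a$ raises the weight by at most one. Its part which raises the weight by exactly one is
\begin{equation*}
\bar D_a=\sum_{|I|\geq2}y_{Ia}\cdot\frac{\p}{\p y_I}\,.
\end{equation*}
For $p\in V^\ast$ and $u\in S^2V^\ast$, let $\p^k_{p,u}$ be the derivative in the direction
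whose components are $y_I=p^Iu$ for $|I|=k$ and zero otherwise. These directions span the space of the $y_k$.
With $\p_{p,u}=\sum_{k\geq2}\p^k_{p,u}$, one has
\begin{equation}\label{eqCommutators}
[\p^k_{p,u},D_a]=p_a\,\p^{k-1}_{p,u}\,,\qquad[\p_{p,u},\bar D_a]=p_a\,\p_{p,u}\,,
\end{equation}
and for $k\geq3$ the first relation also holds with $\bar D_a$ in place of $D_a$.

For the rest of this section, $T$ is a conserved natural tensor of finite weight, and we suppose that $H\neq0$.
Write $H=\sum_IH^ID_I$, regard each $H^I$ as a bilinear form on $S^2V^\ast$, and introduce the full symbol
\begin{equation*}
H(p;u_0,u_1)=\sum_Ip^IH^I(u_0,u_1)\,.
\end{equation*}
Here $u_1$ is the argument of the operator and $u_0$ is paired with its value.
We give $p$ weight one and define $w$ by the requirement that the symbol has weight $w+2$.
The part of weight $w+2$ is denoted by $\bar H=\sum_Ip^I\bar H^I$.
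The symbol of $T'$ has weight at most $\wt(T)+2$, and taking adjoints does not increase the weight. Hence
\begin{equation}\label{eqWeightBound}
w\leq\wt(T)\,.
\end{equation}

\begin{lemma}\label{lemLeading}
The leading part $\bar H$ has the following properties:
\begin{enumerate}
\item[a.] $\bar H(p;u_0,u_1)=-\sum_I(-p-\bar D)^I\bar H^I(u_1,u_0)$;
\item[b.] $\bar H(p;u_0,p\odot z)=0$, and $\bar H^I=0$ for $|I|\leq1$;
\item[c.] $\sum_I\bar H^I(u_0,y_{Ia})=0$ for each $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement a.\ is the part of weight $w+2$ of the identity $H=-H^\ast$.

For b., evaluate \eqref{eqHorizontal} at $x=0$ for $X=e^{p\cdot x}Z$, where $Z$ is a constant vector, and put $z=y_0(Z,\cdot)$.
Then $D_I(\Lie_Xg)$ is the sum of $p^I\,p\odot z$ and of terms proportional to $p^Ky_J$
with $|J|\geq1$ and $|J|+|K|=|I|+1$. The first term has weight $|I|+1$ and the others have weight at most $|I|$.
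So the part of weight $w+3$ of \eqref{eqHorizontal} is $\bar H(p;u_0,p\odot z)=0$.
This holds separately in each degree in $p$, and Lemma~\ref{lemAlgebra}.a gives the second claim.

For c., evaluate \eqref{eqHorizontal} at $x=0$ for $X=\p_a-\Gamma^b_{ac}(0)\,x^c\p_b$.
Since $\nabla X$ vanishes at $0$, so does $\Lie_Xg$, and the term with $|I|=0$ drops out.
For $|I|\geq1$, $D_I(\Lie_Xg)$ equals $y_{Ia}$ plus a linear function of $y_{|I|}$ with coefficients depending on $y_0,y_1$.
By b., the terms with $|I|=1$ have weight at most $w$.
Therefore the part of weight $w+1$ of \eqref{eqHorizontal} is the identity c.
\end{proof}

We now pass to plane waves. Fix values of $y_0,y_1,y_2$, an integer $N\geq1$,
covectors $p_1,\dots,p_N$ and symmetric tensors $u_0,\dots,u_N$. For $j\in\{1,\dots,N\}$ define
\begin{equation}\label{eqPlaneWaves}
h_j=\Big(\prod_{l\neq j}\p_{p_l,u_l}\Big)\bar H(p_j;u_0,u_j)\,\Big|_{y_3=y_4=\dots=0}\,,
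\end{equation}
where $l$ runs through $\{1,\dots,N\}$. Each $h_j$ is linear in every $u_l$,
and it is a homogeneous polynomial of degree $2N+w$ in $(p_1,\dots,p_N)$.
If some $\bar H^I$ contains a monomial of degree $N-1$ in $y_3,y_4,\dots$,
whose coefficient is non-zero at the chosen $y_0,y_1,y_2$, then $h_1$ is a non-zero polynomial.

A function of the form $\bar D_af$ vanishes for $y_3=y_4=\dots=0$.
By \eqref{eqCommutators}, the operation in \eqref{eqPlaneWaves} therefore turns $\bar D$
into multiplication by $\sum_{l\neq j}p_l$. Thus parts a.\ and b.\ of Lemma~\ref{lemLeading} give
\begin{equation}\label{eqGaugeWaves}
h_j=0\quad\text{if}\quad u_j=p_j\odot z\quad\text{or}\quad u_0=(p_1+\dots+p_N)\odot z\,.
\end{equation}
Next, apply $\prod_{l=1}^N\p_{p_l,u_l}$ to Lemma~\ref{lemLeading}.c and set $y_3=y_4=\dots=0$.
Only the terms in which exactly one derivative acts on $y_{Ia}$ survive, and we obtain
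\begin{equation}\label{eqTranslation}
\sum_{j=1}^Nh_j\,p_j=0\,.
\end{equation}

\begin{lemma}\label{lemDegree}
Every monomial of $\bar H$ has degree at least $n$ in $y_3,y_4,\dots$
\end{lemma}

\begin{proof}
If $N-1<n$, there is a vector $X\neq0$ annihilated by $p_2,\dots,p_N$.
Contracting \eqref{eqTranslation} with $X$ yields $p_1(X)\,h_1=0$. Since $h_1$ is polynomial in $p_1$, it vanishes.
\end{proof}

Division by $p_1(X)$ is the counterpart, for plane waves, of the operator $P$ in \eqref{eqP}.

\begin{lemma}\label{lemWeight}
One has $w\geq n+2$.
\end{lemma}

\begin{proof}
Let $m$ be the degree of $\bar H$ in $p$, and let $\sigma$ be the part of degree $m$.
By Lemma~\ref{lemLeading}.b, $m\geq2$. The coefficients of $\sigma$ have weight $w+2-m$,
and this number is at least $n$ by Lemma~\ref{lemDegree}. So the claim holds if $m\geq4$. Two cases remain.
\begin{description}
\item[$\boldsymbol{m=2}$] By Lemma~\ref{lemLeading}, $\sigma(p;u_0,u_1)$ is antisymmetric in $u_0,u_1$
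and vanishes when either of them is of the form $p\odot z$.
By Lemma~\ref{lemAlgebra}.a, the polynomial $\sigma(p;e_0\otimes e_0,e_1\otimes e_1)$ is unchanged
when $p$ is exchanged with $e_0$, and also when $p$ is exchanged with $e_1$.
It is therefore symmetric in $e_0,e_1$ as well. Hence $\sigma=0$, and this case does not occur.

\item[$\boldsymbol{m=3}$] Here $w\geq n+1$, and we have to exclude $w=n+1$.
In that case the coefficients of $\sigma$ have weight $n$, so all their monomials have degree exactly $n$.
Choose $y_0,y_1,y_2$ such that one of them has a non-zero coefficient, and take $N=n+1$. Then $h_1\neq0$.

Let $\Delta_j$ be the determinant of the $n$ covectors $p_l$ with $l\neq j$.
By \eqref{eqTranslation} and Cramer's rule, $h_j=(-1)^j\Delta_jA$ for a rational function $A$ which does not depend on $j$.
As the $\Delta_j$ have no common factor, $A$ is a polynomial. It is non-zero and homogeneous of degree
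\begin{equation*}
2N+w-n=2N+1
\end{equation*}
in $(p_1,\dots,p_N)$. By \eqref{eqGaugeWaves}, $A$ vanishes for $u_j=p_j\odot z$, for each $j\geq1$.
Lemma~\ref{lemAlgebra}.a shows that every monomial of $A$ has degree at least two in every $p_j$.
Consequently $A=A_1+\dots+A_N$, where $A_i$ is cubic in $p_i$ and quadratic in the other covectors.

Through its dependence on $u_0$, we regard $A$ as a symmetric bilinear form on $V^\ast$.
The second case of \eqref{eqGaugeWaves} says that $A(p_1+\dots+p_N,\cdot)=0$.
Separating the degrees in the individual covectors, we find
\begin{equation*}
A_i(p_j,\cdot)+A_j(p_i,\cdot)=0\quad\text{for all }i,j\,.
\end{equation*}
Generic $p_1,\dots,p_N$ span $V^\ast$, so Lemma~\ref{lemAlgebra}.b gives $A=0$, a contradiction.
\end{description}
This completes the proof.
\end{proof}

We can now drop the assumption $H\neq0$ and state the outcome of this section.

\begin{theorem}\label{thmWeight}
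A conserved natural tensor $T$ in dimension $n$ is variational in each of the following cases:
\begin{enumerate}
\item[a.] $T$ has finite weight and $\wt(T)\leq n+1$;
\item[b.] $T$ is polynomial in $y_1,y_2,\dots$, and each of its monomials
contains fewer than $3n+4$ derivatives in total.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $H\neq0$. In case a., \eqref{eqWeightBound} contradicts Lemma~\ref{lemWeight}.

In case b., each monomial of the symbol of $H$ contains fewer than $3n+4$ derivatives, if $p$ is counted as one derivative.
On the other hand, a monomial of $\bar H$ has weight $w+2\geq n+4$.
By Lemma~\ref{lemDegree} it contains at least $n$ factors $y_I$ with $|I|\geq3$,
and each of these carries two more derivatives than its weight.
So it contains at least $3n+4$ derivatives, again a contradiction.
\end{proof}

In dimension four, for example, all polynomial conserved tensors with up to fifteen derivatives come from an action.
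This includes those which depend on the orientation, and those whose conservation relies on identities special to this dimension.

\section{Quasi-linear tensors of order four}\label{secOrderFour}
A natural tensor of order four is {\em quasi-linear} if it is an affine function of $y_4$,
with coefficients which are arbitrary smooth functions of $y_0,\dots,y_3$.
All tensors of order three are of this kind, and so are the Euler--Lagrange tensors of all Lagrangians $f(g,R)$.
No polynomial dependence on $y_3$ is assumed. We show that the conservation law enforces it,
and that it bounds the weight, so that Theorem~\ref{thmWeight} applies.
Throughout, $T^{ab}$ is regarded as a symmetric bilinear form on $V^\ast$.

\begin{lemma}\label{lemPolynomial}
A quasi-linear conserved natural tensor of order four has finite weight.
\end{lemma}

\begin{proof}
Applying $\p^5_{p,u}$ to \eqref{eqConserved} and using \eqref{eqCommutators}, we get
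\begin{equation}\label{eqKernel}
(\p^4_{p,u}T)(p,\cdot)=0\,.
\end{equation}
Next we apply $\p^4_{p,u}$ to \eqref{eqConserved} and contract with $p_a$.
The term $D_b\big(p_a\,\p^4_{p,u}T^{ab}\big)$ vanishes by \eqref{eqKernel}, and what remains is
\begin{equation}\label{eqCone}
(\p^3_{p,u}T)(p,p)=-p_a\Gamma^a_{bc}\,\p^4_{p,u}T^{bc}\,.
\end{equation}

Put $\nu=n(n+1)/2$. We claim that a smooth function $S$, with values in the symmetric bilinear forms,
which satisfies $(\p^3_{p,u}S)(p,p)=0$ for all $p,u$ is a polynomial of degree less than $\nu$ in $y_3$.
Indeed, the form $\prod_{j=1}^\nu\p^3_{p_j,u_j}S$ vanishes on each $p_j\otimes p_j$.
For generic $p_j$ these tensors span $S^2V^\ast$, so the form is zero, and by continuity it is zero for all $p_j$.
Hence all derivatives of $S$ of order $\nu$ with respect to $y_3$ vanish.

By quasi-linearity, any derivative with respect to $y_4$ annihilates the right-hand side of \eqref{eqCone}.
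The claim therefore applies to the coefficients of $y_4$ in $T$, which thus have degree less than $\nu$ in $y_3$.
It follows that any $\nu$ derivatives with respect to $y_3$ also annihilate the right-hand side of \eqref{eqCone}.
So the claim applies to these derivatives of $T$, and $T$ is a polynomial in $y_3$.
\end{proof}

\begin{lemma}\label{lemQuasiLinearWeight}
A quasi-linear conserved natural tensor of order four has weight at most $n$.
\end{lemma}

\begin{proof}
Suppose that $d=\wt(T)\geq n+1$, and let $\bar T\neq0$ be the part of weight $d$.
It is the sum of a term which is linear in $y_4$ and of degree $d-2$ in $y_3$,
and of a term which is independent of $y_4$ and of degree $d$ in $y_3$.
The part of weight $d+1$ of \eqref{eqConserved} is
\begin{equation}\label{eqFlatConserved}
\bar D_b\bar T^{ab}=0\,.
\end{equation}
We abbreviate $\p^k_l=\p^k_{p_l,u_l}$.

First let the indices run through $\{1,\dots,d-1\}$, and define
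\begin{equation*}
B_i=\p^4_i\prod_{l\neq i}\p^3_l\,\bar T\,.
\end{equation*}
By \eqref{eqKernel}, $B_i(p_i,\cdot)=0$. For $i\neq j$, apply $\p^4_i\p^4_j\prod_{l\neq i,j}\p^3_l$ to \eqref{eqFlatConserved}
and move the derivatives past $\bar D_b$ by means of \eqref{eqCommutators}.
All terms in which both $\p^4_i$ and $\p^4_j$ act on $\bar T$ vanish by quasi-linearity. The two remaining terms give
\begin{equation*}
B_j(p_i,\cdot)+B_i(p_j,\cdot)=0\,.
\end{equation*}
Since $d-1\geq n$, generic $p_l$ span $V^\ast$, and Lemma~\ref{lemAlgebra}.b shows that the $B_i$ vanish.
Hence $\bar T$ does not depend on $y_4$.

Now let the indices run through $\{1,\dots,d\}$, and put $B=\prod_l\p^3_l\,\bar T$.
Applying $\p^4_i\prod_{l\neq i}\p^3_l$ to \eqref{eqFlatConserved} leaves only the term $B(p_i,\cdot)$, which must vanish.
This holds for every $i$, and generic $p_i$ span $V^\ast$. Thus $B=0$ and $\bar T=0$, a contradiction.
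\end{proof}

\begin{theorem}\label{thmQuasiLinear}
In every dimension $n\geq2$ and every signature, a quasi-linear conserved natural tensor of order four is variational.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemPolynomial} and Lemma~\ref{lemQuasiLinearWeight}, the tensor satisfies the hypothesis of Theorem~\ref{thmWeight}.a.
\end{proof}

It remains to see that the bounds in Theorem~\ref{thmWeight}.a and Theorem~\ref{thmQuasiLinear} are optimal.
Non-variational conserved equations are known for other kinds of fields \cite{AP95,MPV08},
and the following Jacobian construction is in the same spirit.

\begin{example}\label{exaSharp}
Let $n\geq4$, let $\mathcal R$ be the curvature operator on $2$-forms, and put $s_j=\tr(\mathcal R^j)$ for $j=1,\dots,n+2$.
Define a natural tensor $T$ by
\begin{equation*}
\la T,h\ra=\int s_{n+2}\,\det\big(s_j'h,\ \p_1s_j,\ \dots,\ \p_ns_j\big)_{j=1,\dots,n+1}\,\dd^nx\,.
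\end{equation*}
For $h=\Lie_Xg$ one has $s_j'h=X^a\p_as_j$, so the determinant vanishes and $T$ is conserved.
Two integrations by parts show that $T$ has weight at most $n+2$, has order at most five, and is affine in $y_5$.

We check that $T$ is not variational. Write $s=(s_1,\dots,s_{n+2})$, and let $\xi_1,\dots,\xi_{n+2}$ be the coordinates of $\bbR^{n+2}$.
For compactly supported $h$ and $k$, pull back the form $\xi_{n+2}\,\dd\xi_1\wedge\dots\wedge\dd\xi_{n+1}$
along $(\lambda,\mu,x)\mapsto s[g+\lambda h+\mu k](x)$.
Since integration over $x$ commutes with the exterior derivative, we obtain
\begin{equation*}
\la H_gk,h\ra=\pm\int\det\big(s'h,\ s'k,\ \p_1s,\ \dots,\ \p_ns\big)\,\dd^nx\,.
\end{equation*}
Let $v(p,u)=\p^2_{p,u}s\in\bbR^{n+2}$. At a jet with $y_1=0$ and $y_I=\sum_{j=1}^nq_j^I\,z_j$ for $|I|=3$,
where $q_j\in V^\ast$ and $z_j\in S^2V^\ast$, the part of degree four in $p$ of the symbol of $H$ is therefore
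\begin{equation*}
\pm\det(q_1,\dots,q_n)\,\det\big(v(p,u_0),\ v(p,u_1),\ v(q_1,z_1),\ \dots,\ v(q_n,z_n)\big)\,.
\end{equation*}
Choose $y_0$ diagonal, and choose $y_2$ such that the forms $\dd x^a\wedge\dd x^b$ are eigenvectors of $\mathcal R$
with distinct eigenvalues $\kappa_{ab}$. For $a\neq b$, the vector $v(\dd x^a,\dd x^b\otimes\dd x^b)$
is a non-zero multiple of $(j\kappa_{ab}^{j-1})_j$. As $n+2\leq n(n-1)/2$, we can use $n+2$ different pairs $\{a,b\}$,
the first two of them with the same $a$. For this choice the second determinant is a non-zero multiple of a Vandermonde determinant.
So both determinants are non-zero polynomials, and $H\neq0$.

By Theorem~\ref{thmReduction}, this tensor is not the restriction of any conserved natural tensor in dimension $n+1$.
\end{example}

\end{document}
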